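# Optimal Adaptive Composition of Exponential Mechanisms is Polynomial-Space Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Durfee and Rogers found a recursive formula for the best privacy guarantee of adaptively chosen exponential mechanisms, and the formula has been conjectured to be hard to evaluate. We prove that evaluating it for a given list of privacy parameters, to a given number of bits, is polynomial-space complete. The corresponding problem for arbitrary differentially private mechanisms is #P-complete. Our proof shows that, at a fine scale, the kinks of the privacy profile move like particles that attract one another. The attraction is weak, but it lets a particle record a comparison in the low digits of its position, and a cascade of such comparisons evaluates a quantified formula. The result also applies to an extremal problem for martingales with bounded differences. The case of equal parameters remains open.

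**Keywords:** adaptive composition; bounded range; computational complexity; differential privacy; exponential mechanism; polynomial space; sticky particles.

## 1 Introduction

Let $\varepsilon_1,\dots,\varepsilon_k>0$, and suppose that an analyst runs $k$ exponential mechanisms with these parameters, choosing each after seeing the earlier outputs. Dong, Durfee and Rogers (2020) showed that the least $\delta$ for which the interaction is guaranteed to be $(x,\delta)$-differentially private is $\delta_1(x)$, where

$$
\begin{aligned}
\delta_{k+1}(x)&=\max\{1-e^x,0\},\\
\delta_i(x)&=\max_{0\le t\le\varepsilon_i}\Bigl[q_i(t)\,\delta_{i+1}(x-t)+(1-q_i(t))\,\delta_{i+1}(x-t+\varepsilon_i)\Bigr],
\qquad q_i(t)=\frac{1-e^{t-\varepsilon_i}}{1-e^{-\varepsilon_i}} .
\end{aligned}
\tag{1}
$$

We ask how hard it is to compute this number from the list of parameters.

Section 2 recalls what (1) means and fixes the computational problem. Section 3 states that the problem is polynomial-space complete. The main part of the proof is in Section 4, where we describe a scaling limit of (1) as a particle system and make that system evaluate quantified formulas. Section 5 derives the same lower bound for some other problems. Section 6 supplies the estimates that connect the limit with (1), and Section 7 compares our result with others and lists what is left open.

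## 2 Optimal composition

### 2.1 Adaptive composition

A randomized mechanism is *$(x,\delta)$-differentially private* if its output distributions $P$ and $P'$ on any two neighbouring datasets satisfy $P(S)\le e^xP'(S)+\delta$ for every event $S$. It has *$\varepsilon$-bounded range* (Durfee and Rogers 2019) if, for each such pair, there is $t\in[0,\varepsilon]$ such that $\ln(\mathrm dP/\mathrm dP')$ always lies in $[t-\varepsilon,t]$. The exponential mechanism of McSherry and Talwar (2007) with parameter $\varepsilon$ has this property.

In adaptive composition, the parameters and their order are fixed beforehand. In round $i$ the analyst picks neighbouring datasets and an $\varepsilon_i$-bounded range mechanism. A hidden bit, the same in all rounds, decides which dataset is used. The guarantee compares the two distributions of the transcript.

Dong et al. (2020) prove that the optimal guarantee is given by (1), and that restricting the analyst to exponential mechanisms does not change it. The maximum over $t$ is the analyst's choice in round $i$. In particular, $\delta_1(0)$ is the largest total variation distance between the two transcripts. We need nothing about privacy beyond (1).

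### 2.2 Completeness

**Definition 2.1.** An instance of $\mathrm{COMP}$ consists of positive rationals $\varepsilon_1,\dots,\varepsilon_k$ and a rational $x\ge0$, written in binary, and an integer $\ell$ written in unary. The task is to output a rational within $2^{-\ell}$ of $\delta_1(x)$.

Such a problem is *PSPACE-hard* if every language in PSPACE can be decided in polynomial time with any oracle that solves it. It is *polynomial-space complete* if it can also be solved in polynomial space.

## 3 The hardness conjecture and our main result

We begin with the upper bound. By induction, each $\delta_i$ is nonincreasing and $1$-Lipschitz, with values in $[0,1]$. Since

$$
\frac{\varepsilon}{1-e^{-\varepsilon}}\le1+\varepsilon, \tag{2}
$$

the bracket in (1) is $(1+2\varepsilon_i)$-Lipschitz in $t/\varepsilon_i$. Restricting $t/\varepsilon_i$ to multiples of $2^{-\ell'}$ and rounding $q_i(t)$ to $\ell'$ bits therefore costs at most $(2+2\varepsilon_i)2^{-\ell'}$ at level $i$. These errors add, so a polynomially large $\ell'$ suffices. Evaluating the recursion depth first solves $\mathrm{COMP}$ in polynomial space.

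Dong et al. (2020) describe (1) as intractable and turn to upper estimates for it. Cesar and Rogers (2021, Section 2) record the conjecture that it is hard to compute, even when the $\varepsilon_i$ are equal. We know of no earlier hardness result for (1). We determine its complexity for arbitrary parameters.

**Theorem 3.1.** *$\mathrm{COMP}$ is polynomial-space complete. It remains PSPACE-hard when $x=0$ and $\sum_i\varepsilon_i$ is at most any fixed positive constant, and the reduction makes only two queries.*

**Corollary 3.2.** *$\mathrm{COMP}$ can be solved in polynomial time if and only if $\mathrm P=\mathrm{PSPACE}$.*

For comparison, suppose that the mechanisms are known only to be $(\varepsilon_i,0)$-differentially private.

**Theorem 3.3** (Murtagh and Vadhan 2018). *Computing the optimal composition of differentially private mechanisms with given parameters is #P-complete.*

In that setting randomized response is the worst mechanism in every round, so the answer is a sum over the $2^k$ transcripts. With bounded range, the worst mechanism depends on the history. Theorem 3.1 shows that this dependence raises the complexity from counting to polynomial space.

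## 4 Proof of the theorem

Theorem 3.1 follows from two lemmas stated in Section 4.1, which concern a limiting form of (1) that we call a program. Lemma 4.1 says that $\mathrm{COMP}$ can compare the values of programs, and Lemma 4.2 says that this comparison is PSPACE-hard. To prove the latter, we interpret programs as particle systems (Section 4.2), build gates from particles (Section 4.3), and assemble the reduction (Section 4.4).

The reduction evaluates a quantifier tree in layers, each of which thresholds a sum of two values and writes into much lower digits than it reads. This technique is due to Kawamura (2010), who used it for Lipschitz differential equations. There the gates can be written into the right-hand side of the equation. Here the recursion is fixed, so both the gates and their inputs must be made from the numbers $\varepsilon_i$ alone.

### 4.1 Programs

For small parameters, each step of (1) is close to the *chord operator*

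$$
T_cV(x)=\max_{|\tau|\le c/2}\Bigl[\bigl(\tfrac12-\tfrac\tau c\bigr)V\bigl(x+\tau+\tfrac c2\bigr)+\bigl(\tfrac12+\tfrac\tau c\bigr)V\bigl(x+\tau-\tfrac c2\bigr)\Bigr].
\tag{3}
$$

Two very wide chords turn $|x|$, up to scaling, an additive constant and a small error, into $x^2/2+h(x)$, where

$$
h(x)=\begin{cases}(1+x^2)/4&\text{if }|x|\le1,\\ |x|/2&\text{if }|x|\ge1.\end{cases}
$$

We will then apply chords of widths $2(Ln_j+\gamma_j)$ for a large $L$, and look at the result near the points $Ls$. The following definition describes the limit as $L\to\infty$.

A *program* is a sequence of *steps* $(n_j,\gamma_j)$, $j=1,\dots,K$. The *stride* $n_j$ is a positive rational and the *offset* $\gamma_j$ is a rational. For each real $s$, called a *site*, put $W_0(s)=|s|/2$ and

$$
W_j(s)=\frac{W_{j-1}(s+n_j)+W_{j-1}(s-n_j)}2,\qquad
d_j(s)=\frac{W_{j-1}(s+n_j)-W_{j-1}(s-n_j)}{2n_j}.
$$

Let $\varphi_{0,0}=h$, let $\varphi_{0,s}(\xi)=\operatorname{sgn}(s)\,\xi/2$ for $s\ne0$, and let

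$$
\begin{aligned}
\psi_{j,s}(u)&=\tfrac12\bigl(\varphi_{j-1,s+n_j}(u+\gamma_j)+\varphi_{j-1,s-n_j}(u-\gamma_j)\bigr),\\
\varphi_{j,s}(\xi)&=\max_{\tau\in\mathbf R}\bigl[\psi_{j,s}(\xi+\tau)-\tau d_j(s)-\tau^2/2\bigr].
\end{aligned}
\tag{4}
$$

The *value* of a program $P$ is $\operatorname{val}(P)=\varphi_{K,0}(0)$.

By induction, all $W_j$ and $\varphi_{j,s}$ are convex and $\frac12$-Lipschitz, $|d_j(s)|\le\frac12$, and $\varphi_{j,-s}(\xi)=\varphi_{j,s}(-\xi)$. Multiplying all strides by the same positive number does not change the value.

**Lemma 4.1.** *Given programs $P$ and $P'$ with the same strides and a rational $\Delta>0$, one can compute $\operatorname{val}(P')-\operatorname{val}(P)$ with error less than $\Delta$ in polynomial time, using two queries to $\mathrm{COMP}$ of the kind allowed in Theorem 3.1.*

**Lemma 4.2.** *Given a quantified Boolean formula with matrix in 3-CNF, one can compute in polynomial time two programs $P$ and $P'$ with the same strides, and rationals $\theta$ and $\Delta>0$, such that $\operatorname{val}(P')-\operatorname{val}(P)$ is at least $\theta+\Delta$ if the formula is true and at most $\theta-\Delta$ if it is false.*

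Deciding such formulas is PSPACE-complete (Stockmeyer and Meyer 1973), so these lemmas give Theorem 3.1. The proof of Lemma 4.1 consists of error estimates and is postponed to Section 6.

### 4.2 Programs as particle systems

All measures below are finite and nonnegative, with compact support. We write $\nu\oplus g$ for the translate of $\nu$ by $g$. If $\nu$ has mass $M$, its *potential*

$$\Phi_\nu(\xi)=\tfrac12\int|\xi-u|\,\mathrm d\nu(u)$$

is convex and $\frac M2$-Lipschitz. Its left derivative is $\nu((-\infty,\xi))-M/2$, and its second derivative is $\nu$.

Consider the Hopf–Lax operator

$$UF(\xi)=\max_\tau\,[F(\xi+\tau)-\tau^2/2].$$

It is monotone, commutes with pointwise maxima, and raises a line of slope $\sigma$ by $\sigma^2/2$. If $F$ is $\frac M2$-Lipschitz, the maximum is attained with $|\tau|\le M/2$. Hence $U\Phi_\nu$ is convex and equals $\Phi_\nu+M^2/8$ outside a bounded interval. It follows that

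$$U\Phi_\nu=\Phi_{C\nu}+M^2/8$$

for a measure $C\nu$ of mass $M$, supported within distance $M/2$ of the support of $\nu$. We call $C$ the *contraction*. It commutes with translations.

One can picture $C$ as a unit of time in which particles move towards one another and stick when they meet. The connection between sticky particles and formulas of this type is classical; see Brenier and Grenier (1998). We prove the two facts that we need.

Call $p$ a *mark* of $\nu$ with *weight* $m\ge0$, *reading* $a$ and *clearance* $\kappa$ if

$$\nu(\{p\})=\nu((p-\kappa,p+\kappa))=m,\qquad \nu((-\infty,p))=a.$$

Say that $\nu$ has *centre* $p$ and *spread* $\rho\ge0$ if $\Phi_\nu(p+\xi)\le\Phi_{M,\rho}(\xi)$ for all $\xi$, where

$$
\Phi_{M,\rho}(\xi)=\max_{|\sigma|\le M/2}\Bigl[\sigma\xi+\frac\rho M\Bigl(\frac{M^2}4-\sigma^2\Bigr)\Bigr]
\tag{5}
$$

is the potential of the uniform measure of mass $M$ on $[-\rho,\rho]$. This function is proportional to $M$ and nondecreasing in $\rho$. So a positive combination of two measures with the same centre has that centre and the larger of their spreads. A measure of spread $0$ is an atom at its centre. Note that $h=\Phi_{1,1}$.

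**Lemma 4.3.** *Let $\nu$ have mass $M>0$.*

1. *A mark $p$ of $\nu$ with weight $m$, reading $a$ and clearance $\kappa>M$ gives a mark of $C\nu$ at*
$$p+\frac{M-m}2-a,$$
*with the same weight and reading and with clearance $\kappa-M$. If $m=0$, then $p$ itself is also such a mark.*
2. *If $\nu$ has centre $p$ and spread $\rho$, then $C\nu$ has centre $p$ and spread $\max\{\rho-M/2,0\}$.*

*Proof.* For part 1, note that on $(p-\kappa,p+\kappa)$ the potential is the maximum of two lines that meet at $p$, with slopes $a-M/2$ and $a+m-M/2$. For $|\xi-p|<\kappa-M/2$, the function $U\Phi_\nu$ is therefore the maximum of the same lines, each raised by half its squared slope. The raised lines meet at $p$ minus the mean of the slopes. This is the stated point, and it is within $M/2$ of $p$. If $m=0$, the lines coincide.

For part 2, applying $U$ to (5) adds $\sigma^2/2=M^2/8-\frac12(M^2/4-\sigma^2)$ inside the bracket. Apart from the constant $M^2/8$, this replaces $\rho$ by $\rho-M/2$. If that number is negative, the maximum is attained at $\sigma=\pm M/2$ and equals $\Phi_{M,0}(\xi)$. The claim follows because $U$ is monotone. ∎

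Let $\mu_j(s)$ be the probability that $\pm n_1\pm\dots\pm n_j=s$ for independent uniform signs. Then $W_j=\Phi_{\mu_j}$. A site $s$ is *occupied* after step $j$ if $\mu_j(s)>0$. Its *parents* are $s\pm n_j$.

**Lemma 4.4.** *The function $\varphi_{j,s}$ is affine near $-\infty$ and near $+\infty$, with slopes $W_j'(s-)$ and $W_j'(s+)$. Its second derivative $\nu_{j,s}$ is a measure of mass $\mu_j(s)$, and*

$$
\nu_{j,s}=C\left(\frac{(\nu_{j-1,s-n_j}\oplus\gamma_j)+(\nu_{j-1,s+n_j}\oplus(-\gamma_j))}2\right)\oplus\beta_j(s).
\tag{6}
$$

*Here the drift is*

$$
\beta_j(s)=\sum_y\mu_{j-1}(y)\,\chi\Bigl(\frac{s-y}{n_j}\Bigr),\qquad
\chi(t)=\begin{cases}t/2&\text{if }|t|<1,\\ t/4&\text{if }|t|=1,\\0&\text{if }|t|>1.\end{cases}
\tag{7}
$$

*Proof.* The claims about slopes and mass hold for $j=0$. Let $\bar\nu$ be the argument of $C$ in (6), and let $\sigma$ be the mean of $W_j'(s-)$ and $W_j'(s+)$. By induction, $\psi_{j,s}(u)=\Phi_{\bar\nu}(u)+\sigma u+\text{const}$. Completing the square in (4) gives

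$$\varphi_{j,s}(\xi)=U\Phi_{\bar\nu}\bigl(\xi+\sigma-d_j(s)\bigr)+\sigma\xi+\text{const}.$$

This proves the claims, with drift $d_j(s)-\sigma$. The drift is linear in $\mu_{j-1}$. With $t=(s-y)/n_j$, a unit mass at $y$ contributes

$$\frac{|t+1|-|t-1|}4-\frac{\operatorname{sgn}(t+1)+\operatorname{sgn}(t-1)}4=\chi(t).\qquad∎$$

One pair of steps will be used repeatedly. Suppose that all occupied sites are congruent modulo $4n$, and that the site $s$ carries a measure $\nu$ of mass $M$. In the step $(n,-M/4)$, the drifts at $s\pm n$ are $\pm M/4$ and cancel the offset, so both sites receive $\nu'=C(\nu/2)$. In a following step $(n,g)$, the drift at $s$ is zero. The site $s$ then carries

$$
E_g\nu=C\left(\frac{(\nu'\oplus g)+(\nu'\oplus(-g))}2\right).
\tag{8}
$$

We call this pair of steps an *echo*. It acts by (8) at every site of mass $M$, and afterwards all occupied sites are congruent modulo $2n$. An echo halves the mass, and its two contractions use up at most $M$ of a mark's clearance. Note that $E_0\nu=CC(\nu/2)$.

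### 4.3 Gates

A *table* is a family $(\nu_z)$ of measures of a common mass $M\le1$, indexed by the bit strings $z$ of some length. We operate on tables in two ways. An echo applies $E_g$ to every entry. A *fold* with offset $g$ removes the first bit of the index, producing the entries

$$
C\left(\frac{(\nu_{0z}\oplus g)+(\nu_{1z}\oplus(-g))}2\right).
\tag{9}
$$

Consider a point that is a mark of every entry, with clearance $4M$ and with the same weight. Its reading is a function $f(z)$. We call the point a *gap* if its weight is zero. We call it a *peg* if its weight is positive and $f$ is constant.

By Lemma 4.3, a contraction leaves a gap in place and moves a peg by an amount independent of $z$. Data will be stored in the readings of gaps. When a peg is laid over a gap, its atom moves by an amount that depends on the reading, and this lets us compare the reading with a threshold.

In the next lemma we are given $M$, the positions of some pegs and gaps, the weights and readings of those pegs, and a number $Z\ge4$ such that $[-Z,Z]$ contains these marks and all supports. The proof computes the offsets, and the same data for the new table. It does not need to evaluate the readings of gaps.

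**Lemma 4.5.** *The following operations can be performed on a table of mass $M$.*

- **Merge.** *One fold and one echo give a table of mass $M/2$. A peg of weight $m$ becomes a peg of weight $m/2$. A gap with reading $f$ becomes a gap with reading $(f(0z)+f(1z))/4$.*
- **Add.** *Choose two pegs or two gaps, possibly equal, with weights $m_1,m_2$ and readings $f_1,f_2$. Two echoes give a table of mass $M/4$ in which every old peg and gap survives, with weight and reading divided by $16$. There is also a new peg or gap with weight $(m_1+m_2)/16$ and reading $(f_1+f_2+M)/16$.*
- **Compare.** *Choose a peg of weight $m$ and reading $a$, a gap with reading $f$, and rationals $\theta$ and $\Delta>0$ with $\Delta\le|f(z)-\theta|\le M$ for all $z$. Let $2^j\ge16M/\Delta$. Then $j+2$ echoes give a table of mass $2^{-j-2}M$, with a peg of weight $2^{-j-4}m$ and a gap with reading*
$$2^{-j-4}\bigl(a+M+f(z)+m\,\mathbf 1\{f(z)>\theta\}\bigr).$$

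*Proof.* For Merge, apply the fold with offset $0$ and then $E_0$. Each uses up at most $M$ of the clearance. This leaves $2M$, which is four times the new mass.

For Add, first apply $E_g$ with $g=10Z$. Each entry now has a left part and a right part, far from each other. By Lemma 4.3, each part carries all the marks, with a quarter of their weights.

Now perform the inner contraction of a second echo, which does not depend on that echo's offset. Let $p_1$ be the resulting position of the first chosen mark in the left part, and $p_2$ that of the second chosen mark in the right part. Complete the echo with the offset $g'=(p_2-p_1)/2$.

Before the outer contraction there are four parts, each of mass $M/16$. Two of them lie on top of each other, with the chosen marks coinciding. The other two lie near $\pm(g+g')$, more than $4$ away from the rest, because $g'\ge8Z$ and the contractions have moved nothing by more than $1$. We take the old marks from the leftmost part and the new mark from the overlay. After the outer contraction, their clearance is at least $4M-M-M/2\ge M$, as required.

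For Compare, do the same with the chosen peg and gap, and then apply $E_0$ another $j$ times. The old peg survives in the leftmost part.

Just before the outer contraction of the second echo, the overlay has an atom of mass $m/16$ at a known position, with reading $(a+M+f(z))/16$. We follow this atom by Lemma 4.3, separately for each $z$. Every contraction moves it by a known amount minus its current reading. During the two contractions of the $i$th application of $E_0$, that reading has been divided by $2^i$. So the atom ends at

$$p-\sigma f(z),\qquad \sigma=\frac1{16}\Bigl(1+2\sum_{i=1}^j2^{-i}\Bigr)\in\Bigl[\frac1{16},\frac3{16}\Bigr],$$

where $p$ is known and independent of $z$. Its clearance is still at least $4M-(M+M/2+\cdots)=2M$.

The point $p-\sigma\theta$ is at distance between $\Delta/16$ and $3M/16$ from the atom, and hence at distance more than $M$ from all other mass. Since $\Delta/16\ge4\cdot2^{-j-2}M$, this point is a gap. The atom lies to its left exactly when $f(z)>\theta$, which gives the stated reading. ∎

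Compare does not erase its input: $f(z)$ remains in the new reading. We will use Add to make the peg so heavy that this residue is harmless.

### 4.4 Programs are hard

*Proof of Lemma 4.2.* We first rewrite the formula and then describe the steps of the programs in order.

**A subset-sum formula.** A clause holds exactly when the number of its true literals, plus two fresh bits, can equal $3$. Quantify these bits existentially, innermost, and combine the equations for the clauses as the decimal digits of one equation. After complementing the variables with negative coefficients, we have an equivalent formula with matrix $\sum_{i=1}^e a_iu_i=b_0$. Here the $a_i$ are nonnegative integers and $u_1$ is innermost.

We also need the coefficients to be ordered. Put $J=1+|b_0|+\sum_ia_i$ and $J_i=3^{e-i}J$. Insert a quantifier $\exists u_i'$ immediately inside that of $u_i$, and replace the matrix by

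$$\sum_i\bigl(J_iu_i'+(J_i-a_i)u_i\bigr)=\sum_iJ_i-b_0 .$$

This says $\sum_iJ_i(u_i+u_i'-1)=\sum_ia_iu_i-b_0$. The left side is a multiple of $J$ and the right side has absolute value less than $J$, so the equation holds exactly when both vanish. By uniqueness of balanced ternary expansions, the left side vanishes exactly when $u_i'=1-u_i$ for all $i$. The truth value is thus unchanged. The formula now has the form

$$
Q_rz_r\cdots Q_1z_1\,[S(z)=b],\qquad S(z)=\sum_{i=1}^rw_iz_i,
\tag{10}
$$

with integers $w_1\ge\dots\ge w_r\ge1$ and $0\le b\le\sum_iw_i$.

**Making an atom.** The initial measure $\nu_{0,0}$ has mass $1$, centre $0$ and spread $1$. Let $A$ be a large multiple of $4$. The first four steps have stride $A$ and the offsets below. The other columns follow from (6), (7) and Lemma 4.3; negative sites carry the mirror images.

| Step | Offset | Site | Drift | Mass | Centre | Spread |
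|---|---|---|---|---|---|---|
| 1 | $-1/4$ | $A$ | $1/4$ | $1/2$ | $0$ | $3/4$ |
| 2 | $0$ | $0$ | $0$ | $1/2$ | $0$ | $1/2$ |
| 2 | $0$ | $2A$ | $1/8$ | $1/4$ | $1/8$ | $5/8$ |
| 3 | $1/16$ | $A$ | $1/16$ | $3/8$ | $1/8$ | $7/16$ |
| 4 | $1/8$ | $0$ | $0$ | $3/8$ | $0$ | $1/4$ |

Whenever a listed site has two occupied parents, the offset makes their centres coincide.

Next apply $E_0$ twice, with strides $A/2$ and $A/4$. These echoes can remove $3/16$ and $3/32$ from the spread, and $3/16+3/32>1/4$. So site $0$ now carries a single atom of mass $3/32$.

Every other occupied site is a nonzero multiple of $A/2$. We choose $A/2$ larger than the sum of all later strides, which will not depend on $A$. By (6) and (7), the other sites then have no effect on $\nu_{j,s}$ for $j\ge8$ and $|s|\le\sum_{i>j}n_i$. We may therefore delete them when calculating these measures.

**Writing $S(z)$.** Put $N=12\prod_iw_i$ and

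$$N_1=3,\quad N_2=6,\quad N_3=12,\qquad N_{3+i}=2^iN/w_i\quad(1\le i\le r).$$

These are integers with $N_{j+1}\ge2N_j$, so $N_j\ge3+\sum_{i<j}N_i$. Consequently, two sums $\sum_{i>j}\pm N_i$ with different signs differ by at least

$$
6+2\sum_{i\le j}N_i .
\tag{11}
$$

Take three steps with strides $N_3,N_2,N_1$ and offset $0$. They produce eight sites $3y$, for $y\in\{\pm1,\pm3,\pm5,\pm7\}$, each carrying one atom. Then take steps with strides $N_{r+3},N_{r+2},\dots,N_4$, whose offsets we now choose.

Before the step with stride $N_j$, the occupied sites form groups of eight, of the form $s_0+3y$ with $s_0=\sum_{i>j}\pm N_i$. Each carries one atom, and all have the same mass $m_j$. Sites in one group are at most $42<2N_j$ apart. By (11), sites in different groups are more than $2N_j$ apart. So each child $s_0+3y\pm N_j$ has only one occupied parent, and only that parent's group contributes to its drift.

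The contraction fixes a single atom. By (7), the drifts at the right and left children are

$$
m_j\Bigl[\frac14+\sum_{y'>y}\Bigl(\frac12-\frac{3|y-y'|}{2N_j}\Bigr)\Bigr]
\quad\text{and}\quad
-m_j\Bigl[\frac14+\sum_{y'<y}\Bigl(\frac12-\frac{3|y-y'|}{2N_j}\Bigr)\Bigr].
$$

They do not depend on $s_0$. Since $\sum_{y'}|y-y'|=(y^2+63)/2$, an offset $\gamma$ makes the position of the right child's atom exceed that of the left child's by

$$2\gamma+m_j\Bigl(4-\frac{3(y^2+63)}{4N_j}\Bigr).$$

Choose $\gamma=-m_j(2-33/N_j)$, so that this difference is $3m_j(25-y^2)/(4N_j)$.

Let $m_*$ be the mass of each atom after the last of these steps. Then $m_{3+i}=2^im_*$, and the difference for $j=3+i$ is $\lambda(25-y^2)w_i$, where $\lambda=3m_*/(4N)$. Thus the site $3y+\sum_i(2z_i-1)N_{3+i}$ carries one atom, at the position

$$
p_y+\lambda(25-y^2)S(z),
\tag{12}
$$

where the eight numbers $p_y$ can be computed by adding up offsets and drifts.

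**Performing folds and echoes.** The sites $\sum_{i=1}^{r+3}\pm N_i$ now hold a table, in which a plus sign stands for the bit $1$. We claim that any sequence of echoes and at most $r+3$ folds can be performed on it, so that after $j$ folds the table is held by the sites $\sum_{i>j}\pm N_i$.

For the $i$th echo from now on, use the stride $2^{-i}$. The occupied sites are initially congruent modulo $2$. Steps with integer strides preserve congruence modulo $2^{2-i}$ for every $i\ge1$. So the condition for (8) always holds.

For the $j$th fold, use one step with stride $N_j$. To obtain (9) from (6), we must show that the drift vanishes at each $s=\sum_{i>j}\pm N_i$. Before this step, $\mu$ is a sum of translates of one symmetric measure, with one translate centred at each such $s$. That measure is proportional to the law of the signed sum of the other strides used since the atom was made. Its support therefore has radius less than

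$$N_j+2\sum_{i<j}N_i+2 .$$

By (11), only the translate centred at $s$ has mass within distance $N_j$ of $s$. Since $\chi$ is odd, the drift is zero. This proves the claim.

**Evaluating the matrix.** Apply $E_0$ until the mass $M$ of the table is at most $3\lambda$. This does not move the atoms (12). Let $G-2$ be a bound on the absolute value of (12) when $S(z)$ is replaced by any number in $[-1,1+\sum_iw_i]$.

Perform the first three folds with offsets $-G$, $-2G$ and $-4G$. These offsets translate atom $y$ by $Gy$ in total. Atoms in the same entry stay at least $3$ apart, in an order independent of $z$. By Lemma 4.3, the contractions move them by known amounts independent of $z$.

We now have a table indexed by $z\in\{0,1\}^r$, whose entries consist of eight atoms of mass $M/8$. We mark three points.

- Atom $y=5$ has a fixed position, so it is a peg.
- Atom $y=1$ lies at $\text{const}+24\lambda S(z)$. The position corresponding to $S=b+\frac12$ is a gap with reading $\text{const}+\frac M8\mathbf 1\{S(z)\le b\}$.
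- Atom $y=7$ lies at $\text{const}-24\lambda S(z)$. The position corresponding to $S=b-\frac12$ is a gap with reading $\text{const}+\frac M8\mathbf 1\{S(z)\ge b\}$.

The clearances suffice because $12\lambda\ge4M$, and all the constants are known. Apply Add to the two gaps. The two indicators sum to $1+\mathbf 1\{S(z)=b\}$.

**Evaluating the quantifiers.** Let $B_i(z_{i+1},\dots,z_r)\in\{0,1\}$ be the truth value of $Q_iz_i\cdots Q_1z_1\,[S(z)=b]$. We maintain a table indexed by $(z_{i+1},\dots,z_r)$ that has a peg of weight $m$ and a gap with reading

$$
a+m\,(B_i+e_i),\qquad 0\le e_i\le\tfrac14 .
\tag{13}
$$

The numbers $a$ and $m$ are known, while the residue $e_i$ may depend on the index. We have just obtained this for $i=0$, with $e_0=0$.

To pass from $i$ to $i+1$, apply Merge. Then apply Add three times, each time to two copies of the newest peg. For some known $a'$ and $u>0$, we now have a peg of weight $8u$ and a gap with reading $a'+uv$, where $v$ is the average of $B_i+e_i$ over $z_{i+1}\in\{0,1\}$.

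According as zero, one or two of the values of $B_i$ equal $1$, the number $v$ lies in

$$[0,\tfrac14],\qquad[\tfrac12,\tfrac34]\qquad\text{or}\qquad[1,\tfrac54].$$

Let $v_0=3/8$ if $Q_{i+1}=\exists$, and $v_0=7/8$ if $Q_{i+1}=\forall$. Then $B_{i+1}=\mathbf 1\{v>v_0\}$ and $1/8\le|v-v_0|\le7/8$. Apply Compare with threshold $a'+uv_0$ and margin $u/8$. Up to a common known factor, the peg has weight $8u$ and the new gap has reading

$$\text{const}+8u\,(B_{i+1}+v/8).$$

Since $0\le v/8\le5/32$, this restores (13).

**Reading the answer.** After $r$ rounds, say at step $K$, site $0$ carries a measure $\nu$ of mass $M$. It has a gap $p$ with reading $f=a+m(B_r+e_r)$, and $B_r$ is the truth value of (10). We obtain $P$ and $P'$ by appending one more echo $E_g$, with $g=p$ and $g=p+M$ respectively.

Let $n$ be the stride of this echo, and write $\varphi=\varphi_{K+1,n}$. This function is the same for both programs, and $\varphi''=C(\nu/2)$. The probability distribution $\mu_{K+1}$ is symmetric and has no mass in $(-n,n)$, so $W_{K+1}'(n-)=0$. By Lemmas 4.3 and 4.4, the slopes of $\varphi$ lie in $[0,M/2]$, and $\varphi$ is affine with slope $f/2$ on $(p-3M,p+3M)$.

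By symmetry, $d_{K+2}(0)=0$ and

$$\psi_{K+2,0}(u)=\tfrac12\bigl(\varphi(g+u)+\varphi(g-u)\bigr).$$

This function is $\frac M4$-Lipschitz and equals $\varphi(g)$ for $|u|\le M$. Hence the value of the program is $\varphi(g)$, and

$$\operatorname{val}(P')-\operatorname{val}(P)=Mf/2 .$$

We may thus take $\theta=\frac M2(a+\frac58m)$ and $\Delta=\frac3{16}Mm$.

**Size of the construction.** The number of echoes needed to reach $M\le3\lambda$ is $O(\log N)$. The ratio $M/m$ in (13) is $32$ for $i=0$ and is multiplied by $32$ in each round. So each Compare uses $O(r)$ echoes, and the programs have $O(r^2+\log N)$ steps.

Every number that the reduction records has a denominator dividing $N$ times a power of $2$. In Lemma 4.5, that exponent and $\log Z$ grow by a bounded amount per step. All numbers therefore have polynomial length, and the formulas above compute them in polynomial time. ∎

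## 5 Other versions of the problem

### 5.1 Checking a guarantee and optimizing the other parameter

One often fixes $\delta\in[0,1]$ and asks for $x^*(\delta)=\min\{x\ge0:\delta_1(x)\le\delta\}$. This is the form of the problem considered by Murtagh and Vadhan (2018).

**Corollary 5.1.** *Given rational $\varepsilon_1,\dots,\varepsilon_k$ and $\delta$, it is PSPACE-hard to compute $x^*(\delta)$ to a given number of bits. Given also $x$, it is PSPACE-hard to decide whether the composition is guaranteed to be $(x,\delta)$-differentially private.*

*Proof.* An oracle for the decision problem finds $\delta_1(0)$ by bisection.

Suppose instead that we know $x^*(\delta)$ to within $\eta$. If the approximation exceeds $\eta$, then $\delta_1(0)>\delta$. Otherwise $x^*(\delta)\le2\eta$, and so $\delta_1(0)\le\delta+2\eta$ because $\delta_1$ is $1$-Lipschitz. Bisection with this test finds $\delta_1(0)$ to within $3\eta$. ∎

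### 5.2 Martingales with bounded differences

A standard hypothesis for the Azuma–Hoeffding and McDiarmid inequalities is that the $i$th increment of a martingale lies in an interval of length $c_i$, whose position may depend on the past. Let $I(c_1,\dots,c_k)$ be the supremum of $\mathbf E|X_k|$ over such martingales with $X_0=0$.

**Theorem 5.2.** *Computing $I(c_1,\dots,c_k)$ to a given number of bits, for given positive rationals $c_i$, is polynomial-space complete.*

*Proof.* Let $V$ be convex. Outside its interval, a secant line of $V$ lies below $V$, and $V\le T_cV$. So $T_cV$ is the upper envelope of all secant lines over intervals of length $c$, and is convex.

Among distributions on an interval with a given mean, the one supported on the endpoints maximizes the expectation of a convex function. Backward induction now gives

$$
I(c_1,\dots,c_k)=\bigl(T_{c_1}\cdots T_{c_k}|\cdot|\bigr)(0).
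\tag{14}
$$

All the functions in this recursion are $1$-Lipschitz, so the method of Section 3 evaluates it in polynomial space. The proof of Lemma 4.1 below uses its two queries only to approximate numbers of the form (14). Hardness thus follows from Lemma 4.2. ∎

## 6 From programs to privacy parameters

Three approximations lead from (1) to (4). We use the following properties of the chord operator, all immediate from (3):

- It commutes with multiplication by positive constants and with addition of affine functions.
- It preserves Lipschitz bounds.
- The difference $|T_cV(x)-T_cV'(x)|$ is at most the supremum of $|V-V'|$ on $[x-c,x+c]$.

The two-point distribution in (3) has mean $x$ and variance $c^2/4-\tau^2$. So for $V(x)=x^2/2+F(x)$ we have

$$
T_cV(x)=\frac{x^2}2+\frac{c^2}8+\max_{|\tau|\le c/2}\Bigl[\bigl(\tfrac12-\tfrac\tau c\bigr)F\bigl(x+\tau+\tfrac c2\bigr)+\bigl(\tfrac12+\tfrac\tau c\bigr)F\bigl(x+\tau-\tfrac c2\bigr)-\frac{\tau^2}2\Bigr].
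\tag{15}
$$

### 6.1 Small parameters

**Lemma 6.1.** $\bigl|\delta_1(0)-\frac12I(\varepsilon_1,\dots,\varepsilon_k)\bigr|\le2\bigl(\sum_i\varepsilon_i\bigr)^2$.

*Proof.* Let $V_{k+1}(x)=\max\{-x,0\}=(|x|-x)/2$ and $V_i=T_{\varepsilon_i}V_{i+1}$. By (14), $V_1(0)=\frac12I(\varepsilon_1,\dots,\varepsilon_k)$.

The $V_i$ satisfy the recursion (1) with $1-t/\varepsilon_i$ in place of $q_i(t)$. By the concavity of $q_i$, the inequality $1-e^{-u}\le u$, and (2),

$$0\le q_i(t)-(1-t/\varepsilon_i)\le\varepsilon_i.$$

Since $V_{i+1}$ is $1$-Lipschitz, changing the weights adds at most $\varepsilon_i^2$ to the error at level $i$. At the last level, only arguments $|x|\le\sum_i\varepsilon_i$ occur, and $|\delta_{k+1}(x)-V_{k+1}(x)|\le x^2/2$. Adding these errors gives the claim. ∎

### 6.2 The first two chords

**Lemma 6.2.** *Let $X\ge1$ and $H\ge2X$. There is a number $\kappa_H$, depending only on $H$, such that*

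$$\Bigl|\frac{3H}2\bigl(T_{2H-2}T_H|\cdot|\bigr)(x)-\kappa_H-\frac{x^2}2-h(x)\Bigr|\le\frac{3X^3}H\qquad\text{for }|x|\le X .$$

*Proof.* A secant of $|x|$ over an interval of length $H$ has the form $\sigma x+H(1-\sigma^2)/2$ with $|\sigma|\le1$. Maximizing over $\sigma$ gives

$$H\cdot(T_H|\cdot|)(x)=\frac{H^2}2+\frac{x^2}2+F(x),\qquad F(x)=-\frac12\max\{|x|-H,0\}^2 .$$

Put $c=2H-2\ge H$ and $Y(u)=\max\{|u|-1,0\}^2$. For $|x|\le X$ and $u=x+\tau$, the bracket in (15) equals

$$-\Bigl(\frac12-\frac{\tau\operatorname{sgn}u}c\Bigr)\frac{Y(u)}2-\frac{\tau^2}2 .$$

Compare this with $-Y(u)/4-\tau^2/2$. Both expressions are at most $-\tau^2/2$, and both are at least $-X^2/4$ at $\tau=0$. So both attain their maxima with $|\tau|\le X\le c/2$. On that range they differ by at most $2X^3/H$.

The maximum of the second expression is $-Y(x)/6$. The lemma follows because

$$\frac32\Bigl(\frac{x^2}2-\frac{Y(x)}6\Bigr)=\frac{x^2}2+h(x)-\frac14.\qquad∎$$

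### 6.3 The remaining chords

**Lemma 6.3.** *Let $P$ be a program with $K\ge1$ steps and integer strides. Let $R\ge1+\sum_j(2+|\gamma_j|)$ and $L\ge5R^2$. Put $c_j=2(Ln_j+\gamma_j)$ and $V(x)=x^2/2+h(x)$. Then*

$$\Bigl|(T_{c_K}\cdots T_{c_1}V)(0)-\sum_j\frac{c_j^2}8-LW_K(0)-\operatorname{val}(P)\Bigr|\le\frac{5R^2}L .$$

*Proof.* Note that $c_j\ge L\ge4$. Define $F_j$ by

$$T_{c_j}\cdots T_{c_1}V(x)=\frac{x^2}2+\sum_{i\le j}\frac{c_i^2}8+F_j(x).$$

By (15), each $F_j$ is $\frac12$-Lipschitz, and

$$
F_j(x)=\max_{|\tau|\le c_j/2}\bigl[\bar F(x+\tau)-\tau D(x+\tau)-\tau^2/2\bigr],
\tag{16}
$$

where

$$\bar F(u)=\frac{F_{j-1}(u+c_j/2)+F_{j-1}(u-c_j/2)}2,\qquad D(u)=\frac{F_{j-1}(u+c_j/2)-F_{j-1}(u-c_j/2)}{c_j}.$$

The function $\bar F$ is $\frac12$-Lipschitz and $|D|\le\frac12$. So the bracket in (16) exceeds its value at $\tau=0$ by at most $|\tau|-\tau^2/2$, and we may restrict the maximum to $|\tau|\le2$. The same argument applies to (4), and also gives $\psi_{j,s}\le\varphi_{j,s}\le\psi_{j,s}+\frac12$.

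It follows by induction that $|\varphi_{j,s}(0)|\le\frac14+\frac12\sum_{i\le j}(1+|\gamma_i|)$. Put $R_j=R-\sum_{i\le j}(2+|\gamma_i|)$. Then $|\varphi_{j,s}(\xi)|\le R$ for $|\xi|\le R_j$.

We claim that for all integers $s$ and all $|\xi|\le R_j$,

$$
\bigl|F_j(Ls+\xi)-LW_j(s)-\varphi_{j,s}(\xi)\bigr|\le\frac{10jR}L .
\tag{17}
$$

Since $2j\le R$, the right side is at most $5R^2/L\le1$. For $j=0$, the left side is zero.

Assume (17) for $j-1$, and let $u=\xi+\tau$ with $|\xi|\le R_j$ and $|\tau|\le2$. Then

$$Ls+u\pm c_j/2=L(s\pm n_j)+(u\pm\gamma_j),\qquad |u\pm\gamma_j|\le R_{j-1}.$$

Hence $\bar F(Ls+u)$ is within $10(j-1)R/L$ of $LW_j(s)+\psi_{j,s}(u)$.

Also, $c_jD(Ls+u)$ is within $2(R+1)\le4R$ of $2Ln_jd_j(s)$, which is within $|\gamma_j|\le R$ of $c_jd_j(s)$. So $|D(Ls+u)-d_j(s)|\le5R/L$. Since $|\tau|\le2$, comparing (16) with (4) gives (17) for $j$.

The lemma is the case $j=K$ and $s=\xi=0$. ∎

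### 6.4 Proof of Lemma 4.1

Clear the denominators of the strides. Choose the following rationals in order, using the same ones for both programs:

1. $R$ satisfies the hypothesis of Lemma 6.3.
2. $L\ge5R^2$ satisfies $5R^2/L\le\Delta/10$.
3. $X$ is an upper bound on $\sum_jc_j$.
4. $H\ge2X$ satisfies $3X^3/H\le\Delta/10$.

All of them can be taken of polynomial length. By (14) and Lemmas 6.2 and 6.3,

$$
\Bigl|\frac{3H}2I(c_K,\dots,c_1,2H-2,H)-\sum_j\frac{c_j^2}8-\kappa_H-LW_K(0)-\operatorname{val}(P)\Bigr|\le\frac\Delta5,
\tag{18}
$$

and likewise for $P'$. We can compute $\sum_jc_j^2/8$ for each program. The term $\kappa_H+LW_K(0)$ is the same for both, because their strides agree, so it cancels in the difference. It therefore suffices to approximate the first term of (18) to within $\Delta/5$ for each program.

Query $\mathrm{COMP}$ with $x=0$ and the parameters

$$\eta c_K,\ \dots,\ \eta c_1,\ \eta(2H-2),\ \eta H .$$

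Multiplying all arguments of $I$ by $\eta$ multiplies its value by $\eta$. By Lemma 6.1, the number $(3H/\eta)\,\delta_1(0)$ is thus within $6H\eta(X+3H)^2$ of the first term of (18).

Choose $\eta>0$, of polynomial length, so that this error is at most $\Delta/10$ and $\eta(X+3H)$ is below the prescribed bound on the sum of the parameters. Finally, choose $\ell$ so that $(3H/\eta)2^{-\ell}\le\Delta/10$. This $\ell$ is polynomially bounded, and the total error in $\operatorname{val}(P')-\operatorname{val}(P)$ is at most $4\Delta/5$. ∎

## 7 Related results and open problems

### 7.1 Other results on composition

Table 1 places Theorem 3.1 among the known results on optimal composition.

**Table 1.** The complexity of the optimal guarantee.

| Mechanisms | Parameters | Upper bound | Lower bound |
|---|---|---|---|
| differentially private | equal | closed formula: Kairouz, Oh and Viswanath (2017) | — |
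| differentially private | arbitrary | reducible to #P: Murtagh and Vadhan (2018) | #P-hard: Murtagh and Vadhan (2018) |
| exponential, nonadaptive | equal | $O(k^2)$ operations: Dong et al. (2020) | — |
| exponential, adaptive | equal | polynomial space | open |
| exponential, adaptive | arbitrary | polynomial space | PSPACE-hard (Theorem 3.1) |

Bun, Gaboardi and Glinskih (2022) prove PSPACE-completeness for verifying the privacy of a given Boolean program. Their input contains the code of a mechanism, whereas ours is only a list of privacy parameters. For a hedging problem that resembles the one in Section 5.2 but has its intervals fixed in advance, Lam and Liu (2014) prove #P-hardness.

### 7.2 Precision and equal parameters

Our hard instances have exponentially small parameters and require exponentially small error. When $\sum_i\varepsilon_i$ is polynomially bounded, inverse-polynomial error is easy to achieve: the Lipschitz bounds in Section 3 let us tabulate (1) on a grid of polynomial size. Theorem 3.1 is thus compatible with numerical accounting at moderate precision. It is also compatible with the upper estimates of Dong et al. (2020) and the recent analyses of bounded range mechanisms by Ganev et al. (2026) and by Chen, Pandey and Awan (2026).

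We have not settled the conjecture for equal parameters. Our reduction stores the formula in the ratios of the $\varepsilon_i$, and it needs those ratios to be very large. Is $\mathrm{COMP}$ still PSPACE-hard when all the parameters lie within a constant factor of one another?
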